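\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\mxi}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sg}{\Sigma}
\newcommand{\Gm}{\Gamma}
\newcommand{\Lm}{\Lambda}
\newcommand{\gm}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\db}{\overline{d}}
\newcommand{\Ab}{\overline{A}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\len}{len}
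\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Morava $K$-Theory of Symmetric Groups and Configuration Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strickland's theorem on the Morava $E$-theory of symmetric groups concerns configurations of points in $\R^\infty$. We find exactly how large $d$ must be for $\R^d$ to detect his answer modulo the maximal ideal, and we compute the Morava $K$-theory of the configuration spaces of $\R^d$ throughout this range and one step beyond it. We also find its rate of growth for each fixed $d$. The results hold at all heights and all primes, including $2$.
\end{abstract}
\maketitle

\section{Introduction}

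Let $E$ and $K$ be Morava $E$-theory and $K$-theory of height $n>0$ at a prime $p$. Strickland~\cite{St98} proved that $\bigoplus_mE^0B\Sg_m$ is a polynomial ring under the transfer product, and that its indecomposables are the rings $A_k$ which classify subgroups of order $p^k$ in the formal group of $E$. His theorem has been extended to various wreath products by Schlank and Stapleton~\cite{SS} and by Nelson~\cite{Ne}.

The space $B\Sg_m$ is the case $d=\infty$ of the space $B_m(\R^d)$ of $m$-element subsets of $\R^d$. In this paper we ask what becomes of the theorem when $d$ is finite. The $E$-cohomology is then no longer free, and we work mainly with $K$. The groups $K^*B_m(\R^d)$, together with their twisted forms, make up the Morava $K$-theory of the $d$-fold loop spaces of spheres. Calculations have been made for $d=2$ by Yamaguchi~\cite{Ya}, for $d=3,4$ by Tamaki~\cite{Ta}, for $n=1$ by Langsetmo~\cite{La}, and for $m=p$ by Brantner, Hahn and Knudsen~\cite{BHK}. Ravenel~\cite{Ra} has proposed a conjectural description in general.

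\subsection{Notation and conventions}

Let $\GG_0$ be the reduction of the Lubin--Tate group over $\Z_p$ with $[p](x)=px+x^{p^n}$. We take $E$ to be the theory attached to $\GG_0$, so that $\OO=E^0=\Z_p[\![u_1,\ldots,u_{n-1}]\!]$. We write $\mxi$ for the maximal ideal, $\GG$ for the universal deformation, and $K=E/\mxi$. (The theories in~\cite{St98} differ by an unramified extension of scalars.) Homotopy groups are graded mod $2$, and $\dim$ means total dimension over $\Fp$. We put $\Ab_k=A_k/\mxi A_k$.

Let $\Lm=(\Q_p/\Z_p)^n$, and let $\Lm_k$ be its $p^k$-torsion subgroup. The rank of $A_k$ is the number $\db(k)$ of subgroups of order $p^k$ in $\Lm$. We define integers $e_k$ by the second of the formulae
\[ \sum_{k\ge0}\db(k)z^k=\prod_{i=0}^{n-1}\frac{1}{1-p^iz},\qquad
   1+2\sum_{k\ge1}e_kz^k=\prod_{i=0}^{n-1}\frac{1+p^iz}{1-p^iz}. \]
The number of nontrivial cyclic subgroups of $\Lm_k$ is
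\[ \gm_k=\frac{p^n-1}{p-1}\sum_{i=0}^{k-1}p^{(n-1)i}. \]

For a manifold $M$, let $\Conf_m(M)$ be the ordered configuration space, and put $D_m(M;S^a)=\Conf_m(M)_+\wedge_{\Sg_m}(S^a)^{\wedge m}$. We call $m$ the \emph{weight}. Transfer along the coverings $\Conf_{l+m}(\R^d)/(\Sg_l\times\Sg_m)\to B_{l+m}(\R^d)$ defines a product $\times$ on
\[ \CH_d=\bigoplus_mK^*B_m(\R^d), \]
and restriction $\CH_\infty\to\CH_d$ is a ring map. We write $\xi$ for the class $1\in K^0B_1(\R^d)$. A \emph{free} algebra is the tensor product of a polynomial algebra on even classes and an exterior algebra on odd classes. Inequalities between power series are meant coefficientwise.

\subsection{Statement of results}

Define
\[ \Pi(t)=\prod_{k\ge1}\left(\frac{1+t^{p^k}}{1-t^{p^k}}\right)^{e_k},\qquad
 \sum_m\phi_d(m)t^m=\begin{cases}\Pi(t)/(1-t)&\text{if $d$ is odd,}\\
 (1+t^2)\Pi(t)\Pi(t^2)/(1-t)&\text{if $d$ is even.}\end{cases} \]
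Let $L_s$ be the module of functions on complete flags of subgroups $0<H_1<\cdots<H_s$ of $\GG$, with $|H_i|=p^i$, modulo the functions that do not depend on some $H_i$ with $i<s$ (see Section~\ref{sec-power}). Our main result is as follows.

\begin{theorem}\label{thm-main}
Let $d\ge1$ and $p^k\le m<p^{k+1}$. The following are equivalent.
\begin{itemize}
\item[(a)] $d>2\gm_k$.
\item[(b)] The restriction map $K^0B\Sg_m\to K^0B_m(\R^d)$ is injective.
\item[(c)] The kernel of $E^0B\Sg_m\to E^0B_m(\R^d)$ lies in $\mxi E^0B\Sg_m$.
\item[(d)] $\dim K^*B_m(\R^d)=\phi_d(m)$.
\end{itemize}
When they hold, $\CH_d$ has a multiplicative filtration whose associated graded algebra is free in weights at most $m$. For odd $d$ the generators have weights $p^i$, and those of weight $p^i$ span the dual of
\[ \bigoplus_{s}L_s\ot_\OO\Ab_{i-s}. \]
The $s$'th summand has parity $s$, and the summand $s=0$ gives the images of Strickland's generators. For even $d$ there is in addition a second copy of these generators, with doubled weights and reversed parities. If $p$ is odd, then (a)--(d) hold if and only if $\CH_d$ is itself free in weights at most $m$.
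\end{theorem}

For every $d$ we can also say what happens in the first weight where these conditions fail. Let $W=\Sg_p\wr\Sg_{p^{k-1}}\le\Sg_{p^k}$ be the stabiliser of a partition into blocks of size $p$. Let $U\subset\C^{p^k}$ be the representation of $W$ on vectors whose sum over each block is zero, and let $e(U)$ be its Euler class. Put
\[ z_i=\tr_W^{\Sg_{p^k}}(e(U)^i)\in E^0B\Sg_{p^k}. \]

\begin{theorem}\label{thm-next}
Put $j=\lfloor(d-1)/2\rfloor$, and let $k\ge1$ be such that $\gm_{k-1}\le j<\gm_k$. Then the cup products $z_{j+1}z_1^i$ with $0\le i<\gm_k-j$ form a basis for the kernel of $K^0B\Sg_{p^k}\to K^0B_{p^k}(\R^d)$, and
\[ \dim K^*B_{p^k}(\R^d)=\phi_d(p^k)-2(\gm_k-j). \]
\end{theorem}

The case $k=1$ of these theorems is the weight treated in~\cite{BHK}. As an example of the next case, take $p=3$ and $n=2$. Then $\dim K^*B_9(\R^{2j+1})=129+2\min(j,16)$ for all $j\ge4$, and $\R^d$ detects $K^0B\Sg_9$ precisely when $d\ge33$.

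Our last result concerns the opposite extreme, where $m$ is large compared with $d$. Write
\[ P(t)=\sum_m\dim\widetilde K^*D_m(\R^d;S^a)\,t^m. \]
This is the Poincar\'e series of $\CH_d$ if $a=0$, and of $K_*\Omega^dS^{d+a}$ if $a>0$. The corresponding series $\chi(t)$ of Euler characteristics can be computed rationally. It is $(1-t)^{-(-1)^a}$ if $d+a$ is odd, and $(1+t)^{(-1)^a}$ if $d+a$ is even.

\begin{theorem}\label{thm-growth}
For all $p$, $n$, $d\ge1$ and $a\ge0$ there are integers $o(w)\ge0$, almost all zero, with
\[ P(t)=\chi(t)\prod_w\left(\frac{1+t^w}{1-t^w}\right)^{o(w)}. \]
Here $w$ runs over the numbers $p^k$, and also over the numbers $2p^k$ if $d+a$ is even. The order $\rho$ of the pole at $t=1$ is the coefficient of $z^{d-1}$ in $(1-z)^{-n}(1-z^2)^{-1}$ if $d+a$ is odd, and is $\binom{n+d-1}{n}$ if $d+a$ is even. Thus the coefficients of $P(t)$ are eventually quasi-polynomial of degree $\rho-1$.
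\end{theorem}

If $a=0$ and $d=2j+1$, the three theorems give $o(p^k)=e_k-\max(0,\gm_k-j)$ whenever $k\ge1$ and $j\ge\gm_{k-1}$. We do not determine the remaining exponents individually, nor the integral groups $E^*B_m(\R^d)$, and we do not claim to prove Ravenel's conjecture.

The proofs run as follows. After recalling power operations in Section~\ref{sec-power}, we describe $\CH_d$ in Section~\ref{sec-susp} by means of the $d$-fold suspension of a square-zero commutative $E$-algebra. Strickland's theorem and Rezk's Koszul resolution then bound its size from above. In Section~\ref{sec-fixed} we bound it from below by letting $(\Z/p^k)^n$ act on $\R^d$ and applying the chromatic Floyd inequality. This way of making a spectral sequence collapse is due to Kuhn and Lloyd~\cite{KL2}. In Section~\ref{sec-char} we detect the classes $z_i$ by character theory, which completes the proofs of Theorems~\ref{thm-main} and~\ref{thm-next}.

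The rest of the paper proves Theorem~\ref{thm-growth}. Section~\ref{sec-hopf} contains an exactness property of Hopf algebras, in the spirit of Moore and Smith~\cite{MS} and Goerss~\cite{Go}, in a form that survives the noncommutativity of $K$ at $p=2$. It reduces the upper bound to a calculation with Rezk's Witt filtration, which is made in Section~\ref{sec-witt}. In Section~\ref{sec-growth} another group action shows that this bound is attained.

\section{Power operations}\label{sec-power}

Let $\PP=\bigoplus_m\PP_m$ be the free $K$-local commutative $E$-algebra functor. We recall some results of Strickland~\cite{St98} and Rezk~\cite{Re09,ReK}.

Taking the quotient by the universal subgroup gives a ring map $\tau\colon\OO\to A_k$, which is the reduction of the total power operation $P_{p^k}$. We regard $A_k$ as a left $\OO$-module through $\tau$, and as a right module in the usual way. Composition of isogenies gives maps $A_{a+b}\to A_a\ot_\OO A_b$. The duals $\Gm[k]$ of the right modules $A_k$ form the ring $\Gm$ of additive operations on $\pi_0$. Thus a graded $\Gm$-module is a sequence $X=(X_0,X_1,\ldots)$ with coactions $X_i\to A_k\ot_\OO X_{i+k}$. We think of $X_i$ as having weight $p^i$.

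Choose a generator $u\in\widetilde E^0S^2$, and define $c_k$ by $P_{p^k}(u)=c_ku$. This is an Euler class for the reduced permutation representation, and it is invertible in $A_k[1/p]$. We write $\om^j$ for the module $(\OO,\OO,\ldots)$ with coactions $1\mapsto c_k^j$. Let $\Delta[k]$ be the module of indecomposables in $\pi_0\PP_{p^k}(E)$. It is dual to the module of primitives in $E^0B\Sg_{p^k}$, which is freely generated by $c_k$ over $A_k$. We use the following facts.

\begin{itemize}
\item[(P1)] If $Y$ is a finite free $E$-module then so is each $\PP_mY$, and $\bigoplus_m\pi_*\PP_mY$ is a free $E_*$-algebra.
\item[(P2)] The isomorphisms $A_k\simeq c_kA_k$ dualise to a ring isomorphism $\Delta\simeq\Gm$. In each parity, the indecomposables $\Ind\pi_*R$ of an augmented $K$-local commutative $E$-algebra form a module over $\Delta\simeq\Gm$. For $R=\PP Y$ as in (P1), this module is free on $\pi_*Y$. For the cochains of $S^q$ it is $\om^{\lfloor(q-1)/2\rfloor}$, in parity $q$. Restriction of modules along the evident map $\Gm\to\Delta\simeq\Gm$ is the functor $\om\ot(-)$.
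\item[(P3)] The ring $\Gm$ is Koszul. In particular, $A_s\to A_1^{\ot s}$ is a split injection of right modules. The $A_s$-module
\[ L_s=A_1^{\ot s}\Big/\sum_iA_1^{\ot i}\ot A_2\ot A_1^{\ot(s-i-2)} \]
is free as a right $\OO$-module, and its rank is the coefficient of $z^s$ in $\prod_{i=0}^{n-1}(1+p^iz)$. Let $\nul(w)$ denote $\OO$ concentrated in weight $w$. Then $\Tor^\Gm_s(\OO,\nul(1))$ is the dual $L_s^\vee$, in weight $p^s$. Moreover, $\Ext_\Gm^*(\nul(1),X)$ is the cohomology of the complex
\[ C(X)=\bigl(X_0\to L_1\ot X_1\to\cdots\to L_n\ot X_n\bigr), \]
whose differential is the coaction followed by the projection $L_s\ot A_1\to L_{s+1}$.
\end{itemize}

As isogenies preserve height, $A_s$ and $L_s$ are also finite as left $\OO$-modules. They have depth $n$, so they are free on that side too. Note that $C(X)$ is a complex of left $\OO$-modules.

\section{Configuration spaces and suspensions}\label{sec-susp}

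Let $\CA$ be the $\infty$-category of $K$-local commutative $E$-algebras $R=\bigoplus_{m\ge0}R(m)$, graded by weight, such that $R(0)=E$ and each $R(m)$ is a finite $E$-module. We write $K_*R=\pi_*(K\ot_ER)$. The category $\CA$ is pointed, its coproduct is $\ot_E$, and the cofibre of $R\to R'$ is $R'\ot_RE$. For a finite pointed complex $Z$ we write $Z\odot R$ for the reduced tensor in $\CA$, and $\Sg^dR=S^d\odot R$.

Let $T=T_N$ be the trivial square-zero extension $E\oplus\Sg^{-N}E$, with the second summand in weight one. It depends only on the parity of $N$. The next lemma is well known; compare~\cite{Ku}.

\begin{lemma}\label{lem-model}
Let $M$ be the interior of a compact parallelisable $d$-manifold, with one-point compactification $M^+$. Then $(M^+\odot T_{d+a})(m)$ is the spectrum of $E$-cochains on $D_m(M;S^a)$. In particular $K_*\Sg^dT_d=\CH_d$ as algebras, and the map $\PP(E)\to\Sg^dT_d$ given by the class of weight one induces restriction $\CH_\infty\to\CH_d$. The first statement also holds with $H\Q$ in place of $E$, and then $M$ need only be orientable.
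\end{lemma}
\begin{proof}
If $Z$ is a finite pointed set then $Z\odot T$ is a tensor product of copies of $T$, so
\[ (Z\odot T)(m)=\bigl(Z^{\wedge m}/\text{fat diagonal}\bigr)\wedge_{h\Sg_m}(\Sg^{-N}E)^{\ot m}. \]
Both sides commute with realisation, so this holds for all $Z$. For $Z=M^+$ the first factor is $\Conf_m(M)^+$, on which $\Sg_m$ acts freely away from the basepoint. The first claim now follows from Atiyah duality, or rationally from Poincar\'e duality.

The product restricts to the open set of disjoint pairs of configurations and then projects to the $\Sg_m$-orbits. Under duality this is pullback followed by transfer. The map from $\PP_m(E)$ is induced by the collapse $S^{dm}\to\Conf_m(\R^d)^+$, which is dual to $\Conf_m(\R^d)_+\to S^0$. The $K$-local norm equivalence $E_{h\Sg_m}\simeq E^{h\Sg_m}$ therefore identifies it with restriction.
\end{proof}

Let $R_\bullet\to T$ be the monadic bar resolution. Thus $R_q=\PP(Y_q)$, where $Y_0=\Sg^{-N}E$ and $Y_{q+1}=\bigoplus_{i>0}\PP_iY_q$. By (P1), each $Y_q$ is finite free in each weight, and $\pi_*R_\bullet$ is a simplicial resolution of $\pi_*T$ by free algebras. So $\Ind\pi_*R_\bullet$ is a complex of free $\Gm$-modules that computes the derived indecomposables of $\pi_*T$. For odd $N$ the algebra $\pi_*T$ is free, and for even $N$ it is the hypersurface $E_*[x]/x^2$. Hence the only homology groups are
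\begin{equation}\label{eq-ind}
 H_0(\Ind\pi_*R_\bullet)=\nul(1),\qquad
 H_1(\Ind\pi_*R_\bullet)=\begin{cases}0&N\text{ odd,}\\ \nul(2)&N\text{ even,}\end{cases}
\end{equation}
and they have internal parity $N$. Similar uses of the Koszul resolution appear in~\cite{BR,BHK}.

\begin{proposition}\label{prop-upper}
There is a spectral sequence of algebras converging to $\CH_d$, finite in each weight, whose first page is the free algebra on the generators listed in Theorem~\ref{thm-main}. This page has dimension $\phi_d(m)$ in weight $m$. Moreover,
\[ \dim K^*B_m(\R^d)\le\phi_d(m)-2\dim\ker\bigl(K^0B\Sg_m\to K^0B_m(\R^d)\bigr). \]
\end{proposition}
\begin{proof}
Take $N=d$, and filter $\Sg^dR_\bullet=\PP(\Sg^dY_\bullet)$ by the ideals $\bigoplus_{l\ge i}\PP_l$. On realising we obtain the filtration $F^i$ of $\Sg^dT$ by powers of the augmentation ideal, with associated graded algebra $\PP(\Sg^d|Y_\bullet|)$. Here $\pi_*Y_\bullet=\OO\ot_\Gm\Ind\pi_*R_\bullet$.

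By~\eqref{eq-ind} and (P3), the homology of $\pi_*Y_\bullet$ consists of $L_s^\vee$ in weight $p^s$ and degree $s$, together with $L_s^\vee$ in weight $2p^s$ and degree $s+1$ if $d$ is even. In each weight this is free and lies in a single degree, even when $p=2$. It therefore equals $\pi_*|Y_\bullet|$, and (P1) and (P2) give the stated generators.

By (P3), the dimensions of the spaces $\bigoplus_sL_s\ot\Ab_{k-s}$ have generating function $\prod_i(1+p^iz)/(1-p^iz)$, and their Euler characteristics have generating function $1$. So for $k>0$ there are $e_k$ generators of each parity, which gives the dimension $\phi_d(m)$.

In weight $m$ we have $F^{m+1}=0$ and $F^m=\PP_m(E)$. The long exact sequence for $F^m\to\Sg^dT\to\Sg^dT/F^m$ gives the inequality, in view of Lemma~\ref{lem-model}.
\end{proof}

\section{Fixed points}\label{sec-fixed}

We use the chromatic Floyd inequality of Kuhn and Lloyd~\cite{KL}, which builds on~\cite{six}. If $G$ is an abelian $p$-group of rank at most $r\le n$ and $X$ is a finite $G$-complex, then
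\[ \dim K(n)_*X\ge\dim K(n-r)_*X^G, \]
where $K(0)=H\Q$.

Write $P^n(M;t)=\sum_m\dim\widetilde{K(n)}_*D_m(M;S^a)\,t^m$. Let $G$ act linearly on $V=\R^d$ and trivially on $S^a$, and let $V_{(H)}$ be the set of points with stabiliser $H$. The space $D_m(V;S^a)$ is a Thom space over a semi-algebraic $G$-manifold, so it has the homotopy type of a finite $G$-complex. A fixed configuration is a union of orbits, with labels that are constant on each orbit. Thus
\begin{equation}\label{eq-floyd}
 P^n(V;t)\ge\prod_{H\le G}P^{n-r}\bigl(V_{(H)}/G;\,t^{|G/H|}\bigr).
\end{equation}

\begin{proposition}\label{prop-lower}
Put $j=\lfloor(d-1)/2\rfloor$. If $j\ge\gm_k$ then $\dim K^*B_m(\R^d)\ge\phi_d(m)$ for all $m<p^{k+1}$. If $\gm_{k-1}\le j<\gm_k$ then $\dim K^*B_{p^k}(\R^d)\ge\phi_d(p^k)-2(\gm_k-j)$.
\end{proposition}
\begin{proof}
Let $G$ be the dual of $\Lm_k$, and choose a generator $\chi_C$ for each cyclic subgroup $C\le\Lm_k$. Let $\CS$ consist of all these subgroups except for $\max(0,\gm_k-j)$ of those of order $p^k$. Let $V$ be the sum of the complex characters $\chi_C$ for $0\ne C\in\CS$ and a trivial representation, with total real dimension $d$. The trivial summand is nonzero. We apply~\eqref{eq-floyd} with $a=0$ and $r=n$.

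For $A\le\Lm_k$, let $V_A$ be the subspace fixed by $A^\perp$, and let $M_A=V_A\setminus\bigcup_{A'<A}V_{A'}$. This is the stratum with stabiliser $A^\perp$. Its orbits have size $|A|$, so we need only consider $|A|\le p^k$. If $A$ is one of the omitted cyclic groups then $M_A$ is empty. Otherwise every subgroup of $A$ is generated by members of $\CS$, and $A'\mapsto V_{A'}$ embeds the lattice of subgroups of $A$, preserving intersections.

The proper part of the interval $[A',A]$ is contractible unless $A/A'$ is elementary abelian. If $A/A'\simeq\Fp^s$, it is a wedge of $p^{\binom s2}$ spheres of dimension $s-2$. The Goresky--MacPherson formula (see~\cite{ZZ}) thus shows that $\widetilde H_*(M_A^+;\Q)$ has $p^{\binom s2}$ generators in degree $\dim V_{A'}+s$ for each $A'$ with $A/A'\simeq\Fp^s$. The same holds for $(M_A/G)^+$, because $G$ acts through a connected torus that preserves $M_A$.

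The manifold $M_A/G$ is orientable, has dimension congruent to $d$ mod $2$, and has a factor $\R$. So its compactification is a suspension, and is rationally a wedge of spheres. By Lemma~\ref{lem-model}, each sphere $S^b$ contributes a tensor factor $\pi_*\Sg^bT_N$, where $N\equiv d$. Rationally this algebra is free on a class of weight one and degree $b-N$, together with a class of weight two and degree $b-2N+1$ if $N$ is even. Each pair $A'\le A$ as above therefore contributes $p^{\binom s2}$ free generators of weight $|A|$ and parity $s$. If $d$ is even, it contributes as many again of weight $2|A|$ and parity $s+1$.

The number of such pairs in $\Lm$ with $|A|=p^i$ is $\db(i-s)$ times the number of $s$-planes in $\Fp^n$. By the $q$-binomial theorem, multiplying by $p^{\binom s2}$ gives $\dim(L_s\ot\Ab_{i-s})$. So in the relevant weights we obtain exactly the generator count of Proposition~\ref{prop-upper}, except for the pairs $(A,A)$ and $(pA,A)$ with $A$ omitted. Each omitted group lowers the coefficient of $t^{p^k}$ by two.
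\end{proof}

\section{Characters}\label{sec-char}

In this section $k\ge1$, and we study the classes $z_i\in E^0B\Sg_{p^k}$.

\begin{lemma}\label{lem-dies}
If $d\le2i$ then $z_i$ restricts to zero in $E^0B_{p^k}(\R^d)$.
\end{lemma}
\begin{proof}
Embed $\R^d$ in $\C^i$, and subtract from each point of an ordered configuration the barycentre of its block. This gives a nowhere zero $W$-map $\Conf_{p^k}(\R^d)\to U^{\oplus i}$. So $e(U)^i$ vanishes on $\Conf_{p^k}(\R^d)/W$, and the claim follows because transfers commute with pullback.
\end{proof}

Let $\OO\to\Z_p$ classify the Lubin--Tate group. Adjoin its $p^k$-torsion points to the unramified extension of $\Q_p$ of degree $n$. Let $D$ be the ring of integers of the resulting field, and $v$ the valuation with $v(p)=1$. We identify the torsion points with $\Lm_k$, and write $x(h)\in D$ for the coordinate of $h$. Put $\nu_i=p^{ni}-p^{n(i-1)}$ and $\varphi_i=p^i-p^{i-1}$. By Lubin--Tate theory, $v(x(h))=1/\nu_i$ if $h$ has order $p^i$. The extension generated by the torsion points is totally ramified and abelian, and its Galois group permutes the points of order $p^k$ simply transitively.

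Fix a cyclic subgroup $C_0\le\Lm_k$ of order $p^k$. For each cyclic subgroup $C\ne C_0$, including $C=0$, put
\[ \theta(C)=\sum_{h\text{ generates }C_0}v(x(\chi_C+h)). \]
For $C$ cyclic of order $p^k$, let $a_C$ be the product of $x(h)$ over the generators $h$ of $C$.

\begin{lemma}\label{lem-val}
We have $\sum_{C\ne C_0}\theta(C)=k$. If $|C|=p^k$ then $\theta(C)=v(a_C-a_{C_0})$.
\end{lemma}
\begin{proof}
Let $h_0$ generate $C_0$, and suppose that $|C|=p^k$. As $v(x(h))$ depends only on the order of $h$, we can rewrite $\theta(C)$ as the sum of $v(x(h-h_0))=v(x(h)-x(h_0))$ over the generators $h$ of $C$. Now $x(h_0)$ is a uniformiser, and its norm $a_{C_0}$ is a uniformiser of the fixed field of $(\Z/p^k)^\times$. So the second claim is the formula for the ramification function of a quotient group~\cite[Chapter IV, Proposition 3]{Se}.

We have $\sum_{h\ne h_0}v(x(h-h_0))=k$, where $h$ runs over $\Lm_k$. On removing the terms with $h\in C_0\cup\Lm_{k-1}$, we see that the subgroups $C\ne C_0$ of order $p^k$ contribute
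\[ k-\frac1{\nu_k}\Bigl(\sum_{i=1}^k\varphi_ip^{n(k-i)}+p^{n(k-1)}-p^{k-1}\Bigr). \]
Each of the $1+\gm_{k-1}$ smaller subgroups contributes $\varphi_k/\nu_k$. Since $\gm_{k-1}=\sum_{0<i<k}\nu_i/\varphi_i$, we have
\[ \varphi_k(1+\gm_{k-1})=\varphi_k+\sum_{i=1}^{k-1}p^{k-i}\nu_i
 =\sum_{i=1}^k\varphi_ip^{n(k-i)}+p^{n(k-1)}-p^{k-1}, \]
and the first claim follows.
\end{proof}

\begin{proposition}\label{prop-nonzero}
If $\gm_{k-1}\le j<\gm_k$ then $z_{j+1}z_1^{\gm_k-j-1}$ is nonzero in $K^0B\Sg_{p^k}$.
\end{proposition}
\begin{proof}
Let $G$ be the dual of $\Lm_k$. By~\cite{HKR}, an element $f\in D\ot_\OO E^0B\Sg_{p^k}$ has a character value $f(X)\in D$ at each $G$-set $X$ of order $p^k$. The value of a transfer from $W$ is a sum over the invariant partitions of $X$ into blocks of size $p$. By~\cite{St00}, there is an $\OO$-linear map $\int\colon E^0B\Sg_{p^k}\to\OO$ with
\[ \int f=\sum_{[X]}f(X)/|\operatorname{Aut}X|. \]

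Choose a set $\CS$ of $j+1$ cyclic subgroups of $\Lm_k$ that contains all those of order less than $p^k$ and does not contain $C_0$. Let $e_U(y)\in E^0BW[\![y]\!]$ be the Euler class of the tensor product of $U$ with the universal line bundle. Define
\[ f=\tr_W^{\Sg_{p^k}}\Bigl(\prod_{C\in\CS}e_U(x(\chi_C))\Bigr)\cdot
 \prod_{C\notin\CS,\ C\ne C_0}(z_1-a_C). \]
Modulo the maximal ideal of $D$ this is $z_{j+1}z_1^{\gm_k-j-1}$, so it suffices to show that $\int f$ is a unit.

An invariant partition of $X$ makes $U$ a rational representation of $G$. It contributes $\prod_{C\in\CS}\prod_hx(\chi_C+h)$ to the first factor, where $h$ runs over the characters of $U$. By rationality this vanishes if some $h$ generates a member of $\CS$. So the first factor is zero unless $\C X$ contains a character of order $p^k$ that generates some $C\notin\CS$. This forces $X=G/C^\perp$. In that case there is just one invariant partition, the characters of $U$ are the generators of $C$, and $z_1(X)=a_C$.

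It follows that $f$ is supported at $X_0=G/C_0^\perp$. Lemma~\ref{lem-val} gives $v(f(X_0))=k$, and $|\operatorname{Aut}X_0|=p^k$, so $\int f$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Propositions~\ref{prop-upper} and~\ref{prop-lower} show that (a) implies (d) and that (d) implies (b). Clearly (b) implies (c). Suppose that (a) fails. By Lemma~\ref{lem-dies}, the integral class $z_{\gm_k}\times\xi^{\times(m-p^k)}$ dies on $B_m(\R^d)$. It is nonzero modulo $\mxi$, by Proposition~\ref{prop-nonzero} and the fact that $\CH_\infty$ is polynomial. So (c) fails.

If (a) holds, then the spectral sequence of Proposition~\ref{prop-upper} collapses in weights at most $m$, which gives the associated graded algebra. For odd $p$ the algebra $\CH_d$ is graded commutative, so on lifting the generators we see that it is free in these weights. Conversely, if it is free in these weights then $\xi^{\times m}\ne0$. This class is the restriction of $\tr_1^{\Sg_m}(1)$, which spans the socle of the Gorenstein local ring $K^0B\Sg_m$~\cite{St00}. Hence (b) holds.
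\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-next}]
The listed classes lie in the kernel by Lemma~\ref{lem-dies}. They are independent by Proposition~\ref{prop-nonzero}, since $z_1$ is nilpotent. The inequalities in Propositions~\ref{prop-upper} and~\ref{prop-lower} now force the kernel to have dimension $\gm_k-j$, and both must be equalities.
\end{proof}

\section{Hopf algebras}\label{sec-hopf}

Let $\CV$ be the category of $\Z/2$-graded vector spaces over $\Fp$ if $p$ is odd. If $p=2$, we also give each object an odd operator $\beta$ with $\beta^2=0$, acting on tensor products as a derivation, and we use the symmetry $x\ot y\mapsto y\ot x+\beta y\ot\beta x$. The commutation formula for $K$ in~\cite{St99} says that $K_*$ is a symmetric monoidal functor from $E$-modules to $\CV$, with $\beta=Q_{n-1}$. For odd $p$ we put $\beta=0$. Note that $\beta=0$ on $K_*$ of a free module.

By a Hopf algebra we mean a bicommutative Hopf algebra in $\CV$ that is graded by weight, connected and of finite type. Examples are $K_*\Sg^dR$ for $R\in\CA$ and $d\ge2$. The connectivity arguments of Milnor and Moore~\cite[Section 4]{MM} apply unchanged in $\CV$. Thus if $H'\le H$, then $H\simeq H'\ot(H/\!/H')$ as an $H'$-module and $H/\!/H'$-comodule, and Hopf algebras form an abelian category.

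Recording parity by a symbol $\epsilon$ with $\epsilon^2=1$, we can write the Poincar\'e series of $H$ uniquely as
\begin{equation}\label{eq-factors}
 \prod_{w\ge1}\left(\frac{1-t^{pw}}{1-t^w}\right)^{\ell(w)}(1+\epsilon t^w)^{o(w)}.
\end{equation}
We call $\ell(w)$ and $o(w)$ the numbers of \emph{even} and \emph{odd factors} of weight $w$. They are additive in short exact sequences. They are also nonnegative, as one sees by repeatedly dividing by the Hopf subalgebra generated by a homogeneous $\beta$-cycle of least positive weight. An odd primitive $x$ gives an odd factor of the same weight (divide first by $\beta x$), and dually so does an odd indecomposable. All of this works with further gradings.

We call $H$ \emph{negligible} if it has no even factors. The negligible Hopf algebras form a Serre subcategory.

\begin{lemma}\label{lem-exact}
Let $R\to R'\to R''$ be the double suspension of a cofibre sequence in $\CA$, and suppose that $\pi_*R$ is free over $E_*$. Then the homology of $K_*R\to K_*R'\to K_*R''$ is negligible.
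\end{lemma}
\begin{proof}
Let $A$ and $B$ be the kernel and cokernel of $K_*R\to K_*R'$. The bar construction gives a spectral sequence of Hopf algebras, finite in each weight,
\[ \Tor^{K_*R}(K_*R',\Fp)=B\ot\Tor^A(\Fp,\Fp)\Rightarrow K_*R''. \]
Let $(H_r,d_r)_{r\ge2}$ be the dual spectral sequence, in which $d_r$ raises filtration by $r$. It suffices to show that the part of filtration zero loses only odd factors on each page. We prove this together with the following statement.
\begin{quote}
$(*_r)$ The odd factors of $H_r$ have filtration at most one. There is a Hopf subalgebra $S_r$, polynomial on even primitive $\beta$-cycles of filtration at least $r$, such that $H_r/\!/S_r$ has no primitives of filtration at least $r$.
\end{quote}

As $\beta=0$ on $A$, Borel's theorem shows that $A$ is a tensor product of monogenic algebras. So $\Ext_A(\Fp,\Fp)$ is a tensor product of exterior or polynomial algebras on primitives of filtration one, and polynomial algebras on even primitives of filtration two. Let $S_2$ be generated by the latter classes and the $p$'th powers of the polynomial generators of filtration one. This proves $(*_2)$.

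Assume $(*_r)$. As $d_r$ is a derivation and a coderivation, its convolution with the antipode is a map $\psi$ that kills decomposables and takes primitive values, and $d_r=1*\psi$. The values of $\psi$ have filtration at least $r$, so they lie in $S_r$ and are even. They therefore come from odd indecomposables, and have filtration $r$ or $r+1$. Since $r+1<2r$, we can include a homogeneous basis $\{y_i\}$ for the image of $\psi$ among the generators of $S_r$.

Write $\psi=\sum y_i\zeta_i$. The $\zeta_i$ are independent odd primitive $\beta$-cycles in the dual of $H_r$, so they anticommute, and they vanish on $S_r$. If $p=2$, the equation $d_r^2=0$ gives $\sum y_i^2\zeta_i^2=0$ and thus $\zeta_i^2=0$. So in all cases the $\zeta_i$ generate an exterior Hopf algebra. Let $H_r\to\mathcal E$ be the dual surjection, and let $H'\ge S_r$ be its kernel.

The isomorphism $H_r\simeq H'\ot\mathcal E$ identifies $(H_r,d_r)$ with the Koszul complex of the $y_i$ on $H'$. As $H'$ is free over $\Fp[y_i]$, we obtain $H_{r+1}=H'/\!/\Fp[y_i]$. In filtration zero we have lost only factors of $\mathcal E$, which are odd, and no new odd factors have appeared.

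Let $S_{r+1}$ be generated by the remaining generators of $S_r$, with those of filtration $r$ replaced by their $p$'th powers. Then $H_{r+1}/\!/S_{r+1}$ is an extension of $H'/\!/S_r\le H_r/\!/S_r$ by a polynomial algebra truncated at height $p$, on primitives of filtration $r$. Its primitives therefore have filtration at most $r$, which proves $(*_{r+1})$.
\end{proof}

\begin{proposition}\label{prop-subq}
Let $d\ge2$. Modulo negligible Hopf algebras, $K_*\Sg^dT$ has a filtration, finite in each weight, whose $s$'th quotient is a subquotient of the homology Hopf algebra $H_s(K_*\Sg^{d+s}R_\bullet)$.
\end{proposition}
\begin{proof}
Let $\sk_s$ be the $s$-skeleton of $R_\bullet$, formed in $\CA$, and put $Z_s=\sk_s/\sk_{s-1}$. The module $Y_s$ is a sum indexed by trees with $s$ levels, and the degeneracies are inclusions of summands. Thus $Z_s=\Sg^s\PP(Y'_s)$, where $Y'_s$ is the sum of the nondegenerate terms. This module is free and lies in weights greater than $s$. By the usual identification of the first differential in the Bousfield--Kan spectral sequence, the connecting maps $\partial\colon Z_s\to\Sg Z_{s-1}$ induce the differentials in the normalised complexes of the simplicial Hopf algebras $K_*\Sg^qR_\bullet$.

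Write $h=K_*\Sg^d$, with values in the quotient category, and let $F_s$ be the kernel of $h(T)\to h(T/\sk_s)$. Apply Lemma~\ref{lem-exact} to $Z_s\to T/\sk_{s-1}\to T/\sk_s$. It shows that $F_s/F_{s-1}$ is the intersection of the images of $h(T)$ and $h(Z_s)$ in $h(T/\sk_{s-1})$. The preimage of this intersection in $h(Z_s)$ consists of cycles, because $\partial$ factors through the map $T/\sk_{s-1}\to\Sg\sk_{s-1}$, which is null on $T$. The boundaries in $h(Z_s)$ already die in $h(\sk_{s+1}/\sk_{s-1})$. So $F_s/F_{s-1}$ is a subquotient of the homology.
\end{proof}

\section{The Witt filtration}\label{sec-witt}

Let $J_k$ be the set of $x\in\OO$ such that $P_m(x)\in\mxi E^0B\Sg_m$ for $0<m<p^{k+1}$. By (P1) and (P2) it is equivalent to require this for $0<m\le p^k$. We have $J_0=\mxi$, and $J_k=\OO$ for $k<0$. These ideals form Rezk's Witt filtration~\cite{ReW}, which is closely related to the cofreeness theorem of Burklund, Schlank and Yuan~\cite{BSY}; see also~\cite{Tac}. We need the following results from~\cite{ReW}.
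\begin{itemize}
\item[(W1)] The map $\tau\colon\OO\to\Ab_k$ is surjective, with kernel $J_k+(p)$.
\item[(W2)] $J_k\cap(p)=pJ_{k-1}$.
\item[(W3)] $\bigcap_kJ_k=0$, so that $J_k$ tends to zero $\mxi$-adically.
\end{itemize}

An operation of weight $p^i$ carries $J_k$ into $J_{k-i}$. We thus have graded $\Gm$-modules
\[ \OO^{(k)}=(\OO/J_k,\OO/J_{k-1},\ldots),\qquad \Ab^{(k)}=(\Ab_k,\Ab_{k-1},\ldots), \]
both ending with $\Fp$ in weight $p^k$. The aim of this section is the following calculation, which is proved after Lemma~\ref{lem-finite}.

\begin{proposition}\label{prop-stable}
For each $j\ge0$ and all sufficiently large $k$, we have
\[ \len H^sC(\om^j\ot\OO^{(k)})=\binom ns\binom{n+j-s}{n}\qquad(0\le s\le n). \]
\end{proposition}

\begin{lemma}\label{lem-ses}
There are short exact sequences
\[ \OO^{(k-1)}\xrightarrow{p}\OO^{(k)}\to\Ab^{(k)},\qquad
   \om\ot\Ab^{(k)}\to\OO^{(k)}\to\OO^{(k-1)}. \]
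Moreover, $H^*C(\OO^{(k)})$ is $\Fp$, concentrated in degree zero, for all $k\ge0$.
\end{lemma}
\begin{proof}
The first sequence comes from (W1) and (W2), and it shows that $\len(J_{i-1}/J_i)=\db(i)$. A decomposable operation of weight $p^i$ sends $J_{i-1}$ into $\mxi$. So evaluation gives an injection
\begin{equation}\label{eq-gr}
 J_{i-1}/J_i\to\Hom_\OO(\Delta[i],\Fp)\simeq\Ab_i,
\end{equation}
which is bijective by counting. These maps commute with the action of $\Delta$, so (P2) gives the second sequence. The module $\Ab^{(k)}$ is coinduced from $\Fp$ in weight $p^k$. Hence $C(\Ab^{(k)})$ is exact for $k>0$, and the last claim follows from the first sequence.
\end{proof}

\begin{lemma}\label{lem-conormal}
The ideal $J_k$ is generated by a regular sequence $f^{(k)}$ of length $n$. For $k\ge1$ there is a matrix $U_k\in GL_n(A_1)$ with
\[ \tau(f^{(k)})\equiv c_1U_kf^{(k-1)}\pmod{A_1J_{k-1}^2}. \]
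\end{lemma}
\begin{proof}
Suppose that $k\ge1$ and $J_{k-1}=(f_1,\ldots,f_n)$. By~\eqref{eq-gr} and (W1), the module $J_{k-1}/J_k$ is cyclic with annihilator $J_k+(p)$. We may thus assume that $f_1$ generates it and that the other $f_i$ lie in $J_k$. Then $J_k=(pf_1,f_2,\ldots,f_n)+f_1J_k$, and the last term can be dropped by Nakayama's lemma. As $J_k$ has finite colength, the first claim follows by induction.

We have $E^0B\Sg_p=\OO\oplus c_1A_1$, so we can write $P_p(x)=x^p+c_1\delta(x)$ with $\delta(x)\in A_1$. Then $\delta(J_k)\subseteq A_1J_{k-1}$. Choose $g_i\in J_{i-1}$ mapping to $1$ under~\eqref{eq-gr}. On these quotients $\delta$ induces the coaction $\Ab_{i+1}\to A_1\ot\Ab_i$, so $\delta(g_{i+1})\equiv g_i$ modulo $A_1J_i$. Using (W3) and Nakayama's lemma, we see that $\delta(J_k)$ generates $A_1J_{k-1}$.

The sum and product formulae for $P_p$ show that $\delta$ is additive and $\tau$-semilinear on $J_k$, modulo $A_1J_k^2$. So the $n$ elements $\delta(f^{(k)})$ already generate $A_1J_{k-1}$. This ideal has height $n$, so $\delta(f^{(k)})=U_kf^{(k-1)}$ with $U_k$ invertible. Finally, $\tau(x)=x^p+c_1\delta(x)$ in $A_1$.
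\end{proof}

In passing, we have shown that $\Ab_k=\OO/(p,f_2,\ldots,f_n)$. Thus Strickland's Gorenstein rings $A_k$ are complete intersections.

\begin{lemma}\label{lem-finite}
For $r\ge0$, the cohomology of $C(\om^r)$ is finite and concentrated in degree $n$.
\end{lemma}
\begin{proof}
This is a complex of finite free $\OO$-modules in degrees $0$ to $n$. By the acyclicity lemma of Peskine and Szpiro, it suffices to prove finiteness. For $r=0$ this follows from Lemma~\ref{lem-ses} by passing to the inverse limit over $k$. Multiplication by $c_s^r$ in degree $s$ gives $C(\om^0)[1/p]\simeq C(\om^r)[1/p]$, so the cohomology is always $p$-power torsion. It is thus enough to show that $C'=C(\om^r)/p$ has finite cohomology. We may assume that $n>1$.

Let $h_k(r)$ and $\overline h_k(r)$ be the total lengths of $H^*C(\om^r\ot\OO^{(k)})$ and $H^*C(\om^r\ot\Ab^{(k)})$. Lemma~\ref{lem-ses} gives
\[ \overline h_k(0)\le1,\qquad h_k(r)\le\sum_{i\le k}\overline h_i(r),\qquad
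 \overline h_k(r+1)\le h_k(r)+h_{k-1}(r). \]
So for fixed $r$, the number $\overline h_k(r)$ grows at most polynomially in $k$.

Put $I=(p,u_1^{p^i},\ldots,u_{n-1}^{p^i})$. Over $\OO/I$ the $i$'th Frobenius twist of $\GG$ is the constant group $\GG_0$, and the iterated Verschiebung $\GG_0\to\GG$ deforms the $i(n-1)$'th power of Frobenius. By (W1) this implies that $J_{i(n-1)}\subseteq I$. Hence the projection $C'\to C'/\mxi^bC'$ factors through $C(\om^r\ot\Ab^{(k)})$, for some $b$ that grows exponentially in $k$.

By the Artin--Rees lemma, the kernel of $H^*C'\to H^*(C'/\mxi^bC')$ lies in $\mxi^{b-b_0}H^*C'$ for some constant $b_0$. If $H^*C'$ were infinite we would get $\overline h_k(r)\ge b-b_0$, which is a contradiction for large $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-stable}]
Write $Y(r)=H^nC(\om^r)$, and fix a nonprincipal ultrafilter on the set of indices $k$. Choose matrices $\Theta_{k,s}$ over $A_s$ with $\tau(f^{(k)})=\Theta_{k,s}f^{(k-s)}$. They are unique modulo $J_{k-s}$. As $A_s$ is compact, the limits $\lim_k\Theta_{k-i,s}$ along the ultrafilter exist, and they define a graded $\Gm$-module $X$ with $X_i=\OO^n$ for all $i$.

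By Lemma~\ref{lem-conormal}, each coaction of degree one is $c_1$ times an invertible matrix. The map $A_s\to A_1^{\ot s}$ is a split injection of modules and a local ring map, and it sends $c_s$ to $c_1^{\ot s}$. So each coaction of degree $s$ is $c_s$ times an invertible matrix over $A_s$. Changing bases by these matrices, we find for the exterior powers $\lambda^iX$ that
\[ C(\om^j\ot\lambda^iX)\simeq C(\om^{j+i})^{\oplus\binom ni}. \]

Let $C_\infty$ be the ultraproduct of the complexes $C(\om^j\ot\OO^{(k)})$, and put $\fq_b=(p^b,u_1^b,\ldots,u_{n-1}^b)$. For large $k$, the ideal $J_{k-s}$ kills $L_s/\fq_bL_s$ on the right. The Koszul resolution of $\OO/J_{k-s}$ then gives
\[ \Tor_i^\OO(\OO/\fq_b,\,L_s\ot\OO/J_{k-s})=(L_s/\fq_bL_s)\ot\lambda^i\OO^n, \]
and the differential of the complex acts on these groups through $\lambda^i\Theta_{k-s,1}$. Ultraproducts are exact and commute with these Tor groups. We therefore have a spectral sequence
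\[ E_1^{s,-i}=C^s(\om^j\ot\lambda^iX)/\fq_b\Rightarrow H^{s-i}(\OO/\fq_b\ot^L_\OO C_\infty), \]
with $E_2^{s,-i}=\Tor_{n-s}^\OO(\OO/\fq_b,Y(j+i))^{\oplus\binom ni}$. In particular, the length of the target is bounded independently of $b$.

We claim that $H^*C_\infty$ is finite. If not, let $s$ be the largest degree in which it is infinite. A finite module $Z$ has $\len(Z/\fq_bZ)\ge\min(b,\len Z)$, so $\len(H^sC_\infty/\fq_b)\ge b$. In the spectral sequence starting from $\Tor_*(\OO/\fq_b,H^*C_\infty)$, this group supports no differentials, and receives them only from groups of bounded length. This contradicts the bound just found.

We can now take the inverse limit over $b$, which is exact on finite groups. The $E_2$ page becomes concentrated in the column $s=n$, and the target becomes $H^*C_\infty$. Thus $H^sC_\infty$ has length $\binom nsy(n+j-s)$, where $y(r)=\len Y(r)$. As the ultrafilter was arbitrary, this is the length of $H^sC(\om^j\ot\OO^{(k)})$ for all large $k$.

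It remains to find $y$. Taking $j=0$ and using Lemma~\ref{lem-ses}, we get $y(n)=1$ and $y(r)=0$ for $r<n$. The Euler characteristic of $C(\om^j\ot\OO^{(k)})$ does not depend on $j$, so $\sum_s(-1)^s\binom nsy(n+j-s)=1$ for all $j\ge0$. Hence $y(r)=\binom rn$.
\end{proof}

\section{Large weights}\label{sec-growth}

Define numbers $\rho_N^n(d)$ by
\[ \sum_{d\ge1}\rho_N^n(d)z^{d-1}=\begin{cases}(1-z)^{-n}(1-z^2)^{-1}&N\text{ odd,}\\(1-z)^{-n-1}&N\text{ even.}\end{cases} \]

For a Hopf algebra $H$, let $\Cur_m(H)$ be the group of homogeneous algebra maps $H\to\Fp[z]/z^{m+1}$, where $z$ is even and has weight one. This functor is exact on Hopf algebras concentrated in even parity. Indeed, it is represented on the dual of $H$ by the Hopf algebra of big Witt vectors of length $m$, which is projective by Dieudonn\'e theory~\cite{Sch}. By checking on monogenic Hopf algebras, we see that for such $H$ we have
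\begin{equation}\label{eq-cur}
 \len\Cur_m(H)=\sum_{m/p<w\le m}\ell(w).
\end{equation}

\begin{proposition}\label{prop-bound}
Let $d\ge2$. The even factors of $K_*\Sg^dT_N$ have we<br>ights $p^k$, or possibly $2p^k$ if $N$ is even. For large $m$ we have $\sum_{m/p<w\le m}\ell(w)\le\rho_N^n(d)$.
\end{proposition}
\begin{proof}
We compute the Hopf algebras in Proposition~\ref{prop-subq}. Let $R=\PP(Y)$ with $Y$ free, let $q\ge2$, and put $j=\lfloor(q-1)/2\rfloor$. Then $K_*\Sg^qR$ is the tensor product of an even polynomial algebra and a negligible exterior algebra. We may replace it by its even quotient, and this does not change $\Cur_m$.

Let $E[z]=E\wedge\mathbb N_+\in\CA$. By (P2) we have natural homomorphisms
\[ \Hom_\Gm\bigl(\Ind\pi_qR,\ \textstyle\bigoplus_{w>0}\om^jz^w\bigr)=[R,\Omega^qE[z]]
 =[\Sg^qR,E[z]]\to\Cur_m(K_*\Sg^qR). \]
Suppose that $\Sg^qY$ is a single copy of $E$ in weight $w$, and put $k=\lfloor\log_p(m/w)\rfloor$. The source is then $\OO$, and the kernel is $J_k$ by definition. The map is surjective, because $\OO/J_k$ and the target both have length $\sum_{i\le k}\db(i)$. Both sides vanish when $\Sg^qY$ is odd. For general $Y$ it follows that
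\[ \Cur_m(K_*\Sg^qR)=\Hom_\Gm(\Ind\pi_qR,\ \om^j\ot X^{m}), \]
where $X^m$ is $\OO/J_{\lfloor\log_p(m/w)\rfloor}$ in weight $w$. As this is a quotient of the previous functor, the identification is natural for all maps between free algebras.

Now put $R=R_\bullet$ and $q=d+s$, and use~\eqref{eq-ind}. The group $G_s=\Cur_mH_s(K_*\Sg^{d+s}R_\bullet)$ is zero unless $d+s\equiv N$ mod $2$. Put $k=\lfloor\log_pm\rfloor$ and $k'=\lfloor\log_p(m/2)\rfloor$. For odd $N$ we get
\[ G_s=H^sC(\om^j\ot\OO^{(k)}),\qquad j=(d+s-1)/2. \]
For even $N$ we get an exact sequence
\[ H^sC(\om^j\ot\OO^{(k)})\to G_s\to H^{s-1}C(\om^j\ot\OO^{(k')}),\qquad j=(d+s-2)/2. \]
Graded $\Gm$-modules split according to the part of the weight that is prime to $p$. So $G_s$ depends on $m$ only through $k$ in the first case, and only through $k$ and $k'$ in the second. Comparing~\eqref{eq-cur} for $m$ and $m-1$, we find that $\ell(m)=\ell(m/p)$ for these homology Hopf algebras, unless $m$ is one of the listed weights. This proves the first claim.

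For odd $N$ and large $m$, Proposition~\ref{prop-stable} gives
\[ \sum_s\len G_s=\sum_{s\equiv d-1}\binom ns\binom{n+(d-1-s)/2}{n}. \]
This is the coefficient of $z^{d-1}$ in $(1+z)^n/(1-z^2)^{n+1}$, which is $\rho_1^n(d)$. For even $N$ the sum is at most $\rho_1^n(d-1)+\rho_1^n(d)=\rho_0^n(d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-growth}]
For $d=1$ we have $P(t)=1/(1-t)$ and the theorem is clear. Let $d\ge2$ and $N=d+a$. By Lemma~\ref{lem-model}, we obtain $P(t)$ and $\chi(t)$ by putting $\epsilon=1$ and $\epsilon=-1$ in the series~\eqref{eq-factors} for $K_*\Sg^dT_N$. This gives the product formula. It also shows that
\[ \chi(t)=\prod_w(1-t^w)^{-\eta(w)},\qquad \eta(w)=\ell(w)-\ell(w/p)-o(w). \]
Here $\eta(w)=0$ unless $w=1$, or $w=2$ and $N$ is even. Proposition~\ref{prop-bound} therefore restricts the weights with $o(w)\ne0$ as claimed. For large $m$ it also gives
\[ \sum_{w\le m}\bigl(\eta(w)+o(w)\bigr)=\sum_{m/p<w\le m}\ell(w)\le\rho_N^n(d). \]
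So almost all $o(w)$ vanish, and the left side is the order of the pole.

We prove the opposite inequality by induction on $n$. For $n=0$ it follows from the rational calculation of $\pi_*\Sg^dT_N$ used in Section~\ref{sec-fixed}. For $n>0$, write $d=2l+d_0$ with $d_0\in\{0,1\}$. Let a generator of $G=\Z/p^l$ act on $\R^{d_0}\oplus\C^l$ by a primitive $p^i$'th root of unity on the $i$'th complex coordinate, and apply~\eqref{eq-floyd} with $r=1$.

The fixed stratum is $\R^{d_0}$. For $1\le i\le l$ there is a stratum on which the last nonzero complex coordinate is the $i$'th. Its quotient is an orientable vector bundle over a circle, so it is $S^1\times\R^{d_i-1}$ with $d_i=2i+d_0$. The compactification is homotopy equivalent to $S^{d_i}\vee S^{d_i-1}$. As $d_i+a\equiv N$ mod $2$, Lemma~\ref{lem-model} shows that this stratum contributes the Poincar\'e series of $\Sg^{d_i}T_N\ot\Sg^{d_i-1}T_N$ at height $n-1$, evaluated at $t^{p^i}$. Letting $t$ tend to $1$ from below, we see that the pole of $P(t)$ has order at least
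\[ \sum_{b=1}^d\rho_N^{n-1}(b)=\rho_N^n(d). \]
Finally, all the poles of $P(t)$ are at roots of unity, and none has larger order than the one at $t=1$. This gives the statement about quasi-polynomials.
\end{proof}

\end{document}
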